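\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gm}{\hat{\mathbb{G}}_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
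\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Representability of deformation cohomology]{Representability of deformation cohomology over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the deformation cohomology of a commutative formal Lie group $E$ along a flat morphism is again a formal Lie group. If the base is flat over the integers, this happens in degree $q$ exactly when the $q$-th direct image of the tangent space of $E$ is locally free of finite rank and commutes with base change. Over an arbitrary base we give necessary and sufficient conditions for this property, for formal smoothness, and for pro-representability. For proper morphisms over a noetherian ring the additional obstruction is a $\Z$-torsion ideal, and every such ideal occurs.
\end{abstract}

\maketitle

\section*{Introduction}

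Let $f:X\to S$ be a flat, quasi-compact and quasi-separated morphism of schemes, and let $E$ be a commutative formal Lie group over $X$ with tangent space $TE$. Artin and Mazur \cite{AM} attach to these data the deformation cohomology sheaves $\Phi^q=\Phi^q(X/S,E)$. For $E=\Gm$ and $q=1,2$ one obtains the formal Picard group and the formal Brauer group. In general $\Phi^q$ is neither pro-representable nor formally smooth.

Chatzistamatiou asks when $\Phi^q$ is a formal Lie group \cite[Question~2.1.1]{Ch}, and proves the following sufficient condition \cite[Theorem~1]{Ch}. If $X$ and $S$ are noetherian, $S$ is flat over $\Z$, and $R^if_*TE$ is locally free of finite rank for \emph{all} $i\geq q$, then the restriction of $\Phi^q$ to noetherian schemes is a formal Lie group.

In this paper we answer the question by a necessary and sufficient condition, for every base and every degree. Over a base that is flat over $\Z$ the answer involves a single direct image, and it does not depend on the group law of $E$.

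\begin{introthm}[Corollary \ref{cor-flat}]\label{intro-flat}
Suppose that $S$ is flat over $\Z$.
\begin{enumerate}
\item $\Phi^q$ is formally smooth if and only if $R^qf_*TE$ commutes with base change.
\item $\Phi^q$ is pro-representable if and only if $R^{q-1}f_*TE$ commutes with base change.
\item $\Phi^q$ is a formal Lie group if and only if $R^qf_*TE$ is locally free of finite rank and commutes with base change.
\end{enumerate}
\end{introthm}

Here $f$ need not be proper, and no scheme is assumed to be noetherian. For a general base we need the sheaf $\W_nE$ of curves in $E$ modulo $x^{n+1}$; for $E=\Gm$ it is the sheaf of big Witt vectors of length $n$. Consider the conditions
\begin{itemize}
\item[$(\mathrm{B}_q)$] $R^qf_*TE$ commutes with base change;
\item[$(\mathrm{W}_q)$] $R^qf_*\W_nE\to R^qf_*TE$ is surjective for all $n\geq 1$.
\end{itemize}

\begin{introthm}[Theorem \ref{thm-main}]\label{intro-main}
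Let $S$ be any scheme. Then
$$
\text{$\Phi^q$ is formally smooth}\iff \text{$\Phi^{q+1}$ is pro-representable}\iff (\mathrm{B}_q)\text{ and }(\mathrm{W}_q).
$$
Moreover, $\Phi^q$ is a formal Lie group if and only if $R^qf_*TE$ is locally free of finite rank and $(\mathrm{B}_q)$, $(\mathrm{W}_{q-1})$, $(\mathrm{W}_q)$ hold. If $S$ is locally noetherian, then in these criteria the conditions $(\mathrm{W})$ need only be checked at the associated points of $S$ of positive residue characteristic.
\end{introthm}

The next theorem says exactly what survives of \cite[Theorem~1]{Ch} when flatness over $\Z$ is dropped. Its coherence assumption holds if $f$ is proper.

\begin{introthm}[Theorems \ref{thm-locus} and \ref{thm-every-ideal}]\label{intro-locus}
Let $S=\Spec(R)$ be noetherian.
\begin{enumerate}
\item Suppose that $R^if_*TE$ is coherent for $i\geq q$, and that $R^qf_*TE$ is locally free and commutes with base change. There is a $\Z$-torsion ideal $J\subset R$ such that, for every $R$-algebra $R'$, the sheaf $\Phi^q(X_{R'}/R',E)$ is a formal Lie group if and only if $JR'=0$.
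\item For every $q\geq 1$, every $\Z$-torsion ideal of $R$ arises in this way from $E=\Gm$ and a flat projective local complete intersection morphism $f$ with $R^if_*\OO_X$ free for all $i$.
\end{enumerate}
\end{introthm}

Thus the conclusion of \cite[Theorem~1]{Ch} holds over a given noetherian ring only if this ring is flat over $\Z$. The schemes in (2) have non-reduced fibres, and we do not determine which ideals occur for smooth $f$. One might hope that for smooth projective families over a connected reduced base a single point of characteristic zero is enough. This is false.

\begin{introthm}[Theorem \ref{thm-smooth}]\label{intro-smooth}
There are a reduced noetherian local ring $R$ with $R\otimes\Q\neq 0$ and a smooth projective morphism $f:X\to\Spec(R)$ of relative dimension $5$ such that $R^if_*\OO_X$ is free for all $i\geq 4$, but $\Phi^4(X/R,\Gm)$ is not formally smooth and $\Phi^5(X/R,\Gm)$ is not pro-representable.
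\end{introthm}

For smooth proper varieties over an algebraically closed field and $E=\Gm$, Theorem \ref{intro-main} is known. The Witt vector criterion for smoothness is due to Mumford for $q=1$ \cite[Lecture~27]{Mu1}; for higher $q$ see Ekedahl \cite{Ek} and Grammatica \cite[Theorem~1.4]{Gr}. The principle that smoothness in degree $q-1$ gives pro-representability in degree $q$ goes back to \cite[II.2.11]{AM}, and the exact criterion over a field is due to Bragg and Olsson \cite[4.12]{BO}. Over $\Z_{(p)}$-algebras, Cartier theory replaces suitable complexes of Cartier modules with perfect tangent complex by complexes of formal Lie groups; see Raynaud \cite[\S2]{Ra} and Kothari and Mundinger \cite[Theorem~3.4.3]{KM}. For proper morphisms over such rings this offers another route to Theorem \ref{intro-flat} and to the first part of Theorem \ref{intro-locus}. We do not use it.

From \cite{Ch} we take the reduction to nilpotent algebras, and the idea of playing torsion-freeness against the linearity of formal groups over $\Q$ (Lemma~3.2.1 there, credited to a referee). We use a sharper form of this idea: the obstruction to extending a curve to order $n$ is killed by $n$. The proof rests on the substitution $x\mapsto x+\varepsilon$ familiar from the $T^1$-lifting method of Ran and Kawamata \cite{Ka}. The variety in Theorem \ref{intro-smooth} is a quotient in the style of Igusa \cite{Ig}. It exploits different deformations of one automorphism of order $p$, a device used by Li \cite{Li} to produce liftings with different Hodge numbers.

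\section{Deformation cohomology and nilpotent algebras}

\subsection{}
All algebras and group laws are commutative. Throughout, $f:X\to S$ is flat, quasi-compact and quasi-separated. A \emph{formal Lie group} over $X$ is an abelian sheaf on the big Zariski site which is, locally on $X$ and as a pointed sheaf, of the form $\Spec(A)\mapsto\nil(A)^d$. We fix such a group $E$.

For an $S$-scheme $T$, let $\tilde E_T$ be the sheaf $U\mapsto\ker(E(U)\to E(U\times_TT_{\rm red}))$ on $X_T$. As in \cite{Ch}, we put
$$
\Phi^q(T)=\Phi^q(X/S,E)(T):=\Gamma(T,R^qf_{T*}\tilde E_T).
$$
The restriction of $\Phi^q$ to schemes over $S'\to S$ is $\Phi^q(X_{S'}/S',E)$. We write $\Phi^q(A)$ for $\Phi^q(\Spec A)$.

A \emph{nilpotent $R$-algebra} is a non-unital $R$-algebra $N$ with $N^n=0$ for some $n$. We regard $R$-modules as nilpotent algebras with zero multiplication.

\begin{definition}
We call $\Phi^q$ \emph{formally smooth} if $\Phi^q(A)\to\Phi^q(A/I)$ is surjective for every local ring $A$ over $S$ and every nilpotent ideal $I$. We call it \emph{pro-representable} if $S$ is covered by open sets $\Spec(R)$ such that $\Phi^q$, as a pointed functor on $R$-algebras, is a filtered colimit of functors $\Spec(R\oplus N_\lambda)$ with $N_\lambda$ nilpotent.
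\end{definition}

Under the usual finiteness assumptions a pro-representable $\Phi^q$ is a noetherian formal scheme; see Proposition \ref{prop-noetherian}.

\subsection{}\label{subsec-psi}
Let $S=\Spec(R)$. If $N$ is a nilpotent $R$-algebra, or a filtered union of such, let $\tilde E_N$ be the sheaf $U\mapsto\ker(E(U_{R\oplus N})\to E(U))$ on $X$, and put
$$
\Psi^q(N):=H^q(X,\tilde E_N).
$$
If $U=\Spec(B)$ is an open set over which $E$ has coordinates, then $\tilde E_N(U)=(B\otimes_RN)^d$ as a set. Since $B$ is flat over $R$ and $X$ is quasi-compact and quasi-separated, we obtain the following properties.
\begin{enumerate}
\item[(a)] A short exact sequence $0\to N'\to N\to N''\to0$ of nilpotent algebras induces a natural long exact sequence for the functors $\Psi^q$.
\item[(b)] $\Psi^q$ commutes with filtered colimits and with finite products.
\item[(c)] For an $R$-module $M$ we have $\tilde E_M=TE\otimes_RM$, so that $\Psi^q(M)$ equals
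$$
t^q(M):=H^q(X,TE\otimes_RM).
$$
\item[(d)] For an $R$-algebra $R'$, the functors attached to $X_{R'}/R'$ are the restrictions of the $\Psi^q$ to nilpotent $R'$-algebras.
\end{enumerate}
To see (d), note that the powers of $N$ give the sheaf on $X_{R'}$ a finite filtration with quasi-coherent quotients. It therefore has no higher direct images under the affine morphism $X_{R'}\to X$, and its direct image is $\tilde E_N$.

\begin{lemma}[cf.\ {\cite[\S2]{Ch}}]\label{lem-compare}
\leavevmode
\begin{enumerate}
\item $\Phi^q$ is the sheaf associated with $A\mapsto\Psi^q(\nil(A))$. For local $A$ we have $\Phi^q(A)=\Psi^q(\nil(A))$.
\item For nilpotent $N$ we have $\Phi^q(R\oplus N)=\Phi^q(R)\oplus\Gamma(S,R^qf_*\tilde E_N)$. The stalk of $R^qf_*\tilde E_N$ at a prime $\fp$ is $\Psi^q(N_\fp)$.
\end{enumerate}
In particular, $\Phi^q(R_\fp\oplus N)=\Phi^q(R_\fp)\oplus\Psi^q(N)$ for every nilpotent $R_\fp$-algebra $N$.
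\end{lemma}

\begin{proof}
Let $T=\Spec(A)$. By flatness, the ideal of $X_{T_{\rm red}}$ in $X_T$ is $\OO_{X_T}\otimes_A\nil(A)$. Hence $\tilde E_T$ is the sheaf on $X_T$ attached to the $A$-algebra $\nil(A)$, and (b), (d) give $H^q(X_T,\tilde E_T)=\Psi^q(\nil(A))$. This proves (1). For $A=R\oplus N$ the section $S\to T$ yields $\tilde E_T=\tilde E_S\oplus\tilde E_N$. The formula for the stalk follows again from (b) and (d).
\end{proof}

\subsection{}\label{subsec-basechange}
The functors $t^q$ are $R$-linear and commute with direct sums and with localization. Condition $(\mathrm{B}_q)$ means that $t^q(R)\otimes_RR'\to t^q(R')$ is bijective for all $R$-algebras $R'$. Taking $R'=R\oplus M$, we see that it is equivalent to $t^q(R)\otimes_RM\cong t^q(M)$ for all modules $M$. Hence
$$
(\mathrm{B}_q)\iff\text{$t^q$ is right exact}\iff\text{$t^{q+1}$ is left exact}.
$$
These conditions can be checked over the local rings of $R$. If $(\mathrm{B}_q)$ holds and $R^qf_*TE$ is flat, then $t^q$ is exact, and so $(\mathrm{B}_{q-1})$ holds too.

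\section{Formal smoothness: reduction to curves}

\subsection{}
We keep $S=\Spec(R)$. Put $N_n=xR[x]/x^{n+1}R[x]$ and $\W_nE=\tilde E_{N_n}$. These sheaves glue over a general base, and $\W_1E=TE$. For $n\geq2$ the ideal $Rx^n\subset N_n$ gives an exact sequence
\begin{equation}\label{eq-curves}
0\to TE\xrightarrow{\ \iota\ }\W_nE\to\W_{n-1}E\to0 .
\end{equation}
We denote by
$$
\delta_n^q:\Psi^q(N_{n-1})\to t^{q+1}(R),\qquad \pi^q_n:\Psi^q(N_n)\to t^q(R)
$$
its boundary map and the projection. The substitutions $x\mapsto cx$ show that the image of $\pi_n^q$ is an $R$-submodule.

\begin{lemma}\label{lem-torsion}
We have $n\cdot\delta_n^q=0$.
\end{lemma}

\begin{proof}
Let $N'$ be the ideal $(x,\varepsilon)$ of $R[x,\varepsilon]/(x^{n+1},x^n\varepsilon,\varepsilon^2)$. The ideal $M=(\varepsilon)$ has square zero, and it is free with basis $\varepsilon,x\varepsilon,\dots,x^{n-1}\varepsilon$. Define $u,v:N_n\to N'$ by $u(x)=x+\varepsilon$ and $v(x)=x$. Since $u\equiv v$ modulo $M$, we get a homomorphism
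$$
u_*-v_*:\W_nE\to\tilde E_M=TE\otimes_RM.
$$
Let $w:\W_nE\to TE$ be its coefficient at $x^{n-1}\varepsilon$. (For $E=\Gm$ this is the $n$-th ghost component.)

Both $u$ and $v$ send $Rx^n$ into the subalgebra $Rx^n\oplus Rx^{n-1}\varepsilon$, which has zero multiplication, and $u(x^n)-v(x^n)=nx^{n-1}\varepsilon$. By \ref{subsec-psi}(c) we get $w\circ\iota=n$. Thus $n\delta^q_n=w_*\iota_*\delta^q_n=0$.
\end{proof}

\subsection{}
We say that $\Psi^q$ is \emph{$n$-smooth} over an $R$-algebra $R'$ if $\Psi^q(N)\to\Psi^q(N'')$ is surjective for every surjection $N\to N''$ of nilpotent $R'$-algebras with $N^{n+1}=0$. It is \emph{smooth} if it is $n$-smooth for all $n$. Both properties pass from $R'$ to every $R'$-algebra.

\begin{proposition}\label{prop-curves}
For $n\geq1$ the following are equivalent:
\begin{enumerate}
\item $\Psi^q$ is $n$-smooth over $R$;
\item $t^q$ is right exact, and $\delta^q_m=0$ for $2\leq m\leq n$;
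\item $t^q$ is right exact, and $\pi^q_n$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) follow from the long exact sequences. Assume (3), and let $N^{n+1}=0$. For $\gamma\in\Psi^q(N_n)$ and $a\in N$, let $\gamma(a)\in\Psi^q(N)$ be the image of $\gamma$ under the homomorphism $N_n\to N$, $x\mapsto a$.

We claim that the elements $\gamma(a)$ generate $\Psi^q(N)$. In the exact sequence
$$
\Psi^q(N^2)\to\Psi^q(N)\to t^q(N/N^2)=t^q(R)\otimes_RN/N^2,
$$
the element $\gamma(a)$ maps to $\pi^q_n(\gamma)\otimes\bar a$, and these tensors generate the last group. By induction on the order of nilpotence, the claim holds for $N^2$. Hence it holds for $N$.

If $N\to N''$ is surjective, then each generator $\gamma(a'')$ of $\Psi^q(N'')$ lifts, because $a''$ does.
\end{proof}

\section{Representation by formal groups: the criterion}

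\subsection{Statement of the main theorem}
In the following theorem $S$ is an arbitrary scheme. The conditions $(\mathrm{B}_q)$ and $(\mathrm{W}_q)$ were defined in the introduction; they are empty for $q<0$.

\begin{thm}\label{thm-main}
Let $f:X\to S$ be flat, quasi-compact and quasi-separated, and let $E$ be a formal Lie group over $X$.
\begin{enumerate}
\item $\Phi^q$ is formally smooth if and only if $(\mathrm{B}_q)$ and $(\mathrm{W}_q)$ hold.
\item $\Phi^q$ is pro-representable if and only if $(\mathrm{B}_{q-1})$ and $(\mathrm{W}_{q-1})$ hold.
\item $\Phi^q$ is a formal Lie group if and only if $R^qf_*TE$ is locally free of finite rank and $(\mathrm{B}_q)$, $(\mathrm{W}_{q-1})$, $(\mathrm{W}_q)$ hold. Its tangent space is then $R^qf_*TE$.
\item Assume $(\mathrm{B}_q)$. If $S$ is flat over $\Z$, then $(\mathrm{W}_q)$ holds. If $S$ is locally noetherian, then $(\mathrm{W}_q)$ holds provided that it holds on the stalks at the associated points of $S$ of positive residue characteristic.
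\end{enumerate}
\end{thm}

By \ref{subsec-basechange}, the conditions on $R^qf_*TE$ in (3) imply $(\mathrm{B}_{q-1})$. So (4) applies there in both degrees.

\subsection{Proof of the main theorem}
All assertions are local on $S$, so let $S=\Spec(R)$. By \ref{subsec-psi}(a), the functor $\Psi^{q-1}$ is smooth if and only if $\Psi^q$ is left exact on short exact sequences.

\begin{lemma}\label{lem-equalizer}
If $\Psi^{q-1}$ is smooth, then $\Psi^q$ preserves equalizers of nilpotent algebras.
\end{lemma}

\begin{proof}
Let $u,v:N\to P$ be homomorphisms, and put $D_j=\{a\in N\mid u(a)-v(a)\in P^j\}$. Then $D_1=N$, and $D_j$ is the equalizer for large $j$. The map
$$
w=u-v:D_j\to M:=P^j/P^{j+1}
$$
kills products. It is therefore a homomorphism of algebras, with kernel $D_{j+1}$. By left exactness, $\Psi^q(D_{j+1})$ is the kernel of $w_*:\Psi^q(D_j)\to\Psi^q(M)$.

Suppose that $\xi\in\Psi^q(D_j)$ satisfies $u_*\xi=v_*\xi$. The ideal $M$ annihilates $\bar P=P/P^{j+1}$, so addition $\bar P\times M\to\bar P$ is a homomorphism of algebras. Since $\Psi^q$ commutes with finite products, we get $u_*\xi=v_*\xi+w_*\xi$ in $\Psi^q(\bar P)$. As $\Psi^q(M)\to\Psi^q(\bar P)$ is injective, $w_*\xi=0$. Hence $\xi\in\Psi^q(D_{j+1})$, and the lemma follows by induction on $j$.
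\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Step 1.} We show that the following are equivalent:
\begin{enumerate}
\item[(i)] $\Psi^q$ is smooth over $R$;
\item[(ii)] $\Psi^q$ is smooth over $R_\fp$ for all primes $\fp$;
\item[(iii)] $(\mathrm{B}_q)$ and $(\mathrm{W}_q)$ hold.
\end{enumerate}
Proposition \ref{prop-curves} over $R_\fp$, together with Lemma \ref{lem-compare}(2), shows that (ii) and (iii) are equivalent. Clearly (i) implies (ii). If (ii) holds, then $t^q$ is right exact, and the values of $\delta_n^q$ vanish in $t^{q+1}(R_\fp)=t^{q+1}(R)_\fp$ for all $\fp$. So $\delta^q_n=0$, and Proposition \ref{prop-curves} gives (i).

\emph{Step 2.} We prove (1). For a nilpotent ideal $I\subset A$, the map $\nil(A)\to\nil(A/I)$ is a filtered colimit of surjections of nilpotent algebras. By Lemma \ref{lem-compare}(1), condition (i) implies that $\Phi^q$ is formally smooth. Conversely, formal smoothness applied to the local rings $R_\fp\oplus N$ gives (ii), by the last assertion of that lemma.

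\emph{Step 3.} We prove (2). Suppose that $\Phi^q=\varinjlim\Spec(R\oplus N_\lambda)$. On nilpotent $R_\fp$-algebras we then have $\Psi^q=\varinjlim\Hom(N_\lambda,-)$, and this functor preserves injections. So $\Psi^{q-1}$ satisfies (ii).

Conversely, let $\Psi^{q-1}$ be smooth. Then $\Psi^q$ preserves finite limits by Lemma \ref{lem-equalizer}, and every element of $\Psi^q(N)$ comes from a finitely generated subalgebra of $N$. Hence the pairs $(N_\lambda,\xi_\lambda)$, with $N_\lambda$ finitely generated and $\xi_\lambda\in\Psi^q(N_\lambda)$, form an essentially small cofiltered category, and $\Psi^q=\varinjlim\Hom(N_\lambda,-)$. For every $R$-algebra $A$ we obtain
$$
\Psi^q(\nil(A))=\varinjlim\Hom_R(R\oplus N_\lambda,A).
$$
The right hand side is a Zariski sheaf on affine schemes, so it equals $\Phi^q(A)$.

\emph{Step 4.} We prove (3). If $\Phi^q$ is a formal Lie group $\mathfrak X$, then Lemma \ref{lem-compare}(2) gives $t^q(M)\cong T\mathfrak X\otimes_RM$, functorially in $M$. Thus $R^qf_*TE=T\mathfrak X$. The remaining conditions follow from (1) and (2).

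Conversely, the stated conditions imply that $\Psi^{q-1}$ and $\Psi^q$ are smooth, so $\Psi^q$ is exact. It commutes with direct sums by \ref{subsec-psi}(b), and we may assume that $t^q(R)$ is free. An exact functor on nilpotent $R$-algebras that commutes with direct sums, and whose value on $N_1$ is free of finite rank, has the form $N\mapsto\ker(\mathfrak X(R\oplus N)\to\mathfrak X(R))$ for a formal Lie group $\mathfrak X$ \cite[2.32]{Zi}. Passing to colimits gives $\Psi^q(\nil(A))=\mathfrak X(A)$ for all $A$. Hence $\Phi^q=\mathfrak X$.

\emph{Step 5.} We prove (4). Write $R[n]$ for the $n$-torsion of $R$. Since $t^{q+1}$ is left exact, the $n$-torsion of $t^{q+1}(R)$ is $t^{q+1}(R[n])$. By Lemma \ref{lem-torsion}, this submodule contains the values of $\delta_n^q$. If $R$ is flat over $\Z$, it is zero.

Now let $R$ be noetherian, and let $\Sigma$ be the finite set of associated primes of positive residue characteristic. All associated primes of the module $R[n]$ lie in $\Sigma$, so $R[n]\to\bigoplus_{\fp\in\Sigma}R_\fp$ is injective. It remains injective after applying $t^{q+1}$. By assumption and Proposition \ref{prop-curves}, the map $\delta^q_n$ vanishes over $R_\fp$ for each $\fp\in\Sigma$. Hence it vanishes over $R$.

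In both cases $\Psi^q$ is smooth by Proposition \ref{prop-curves}, and $(\mathrm{W}_q)$ follows.
\end{proof}

\subsection{Consequences}
Part (4) of the theorem removes the conditions $(\mathrm{W})$ from the other three parts when $S$ is flat over $\Z$.

\begin{corollary}\label{cor-flat}
Let $S$ be flat over $\Z$. Then $\Phi^q$ is formally smooth if and only if $(\mathrm{B}_q)$ holds, and pro-representable if and only if $(\mathrm{B}_{q-1})$ holds. It is a formal Lie group if and only if $(\mathrm{B}_q)$ holds and $R^qf_*TE$ is locally free of finite rank. \qed
\end{corollary}

\begin{remark}
If $R^if_*TE$ is flat for all $i>q$, then $(\mathrm{B}_q)$ follows from \ref{subsec-basechange} by descending induction. So Corollary \ref{cor-flat} contains \cite[Theorem~1]{Ch}. Over a Dedekind ring, the universal coefficient sequence shows that $(\mathrm{B}_q)$ holds if and only if $H^{q+1}(X,TE)$ is torsion-free. Over a Dedekind ring of characteristic zero, $\Phi^q$ is therefore a formal Lie group exactly when $H^q(X,TE)$ is finitely generated and projective and $H^{q+1}(X,TE)$ is torsion-free.
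\end{remark}

\begin{corollary}
Let $f$ be flat and proper, and let $S$ be reduced and noetherian. Then $\Phi^q$ is a formal Lie group if and only if $s\mapsto\dim H^q(X_s,TE)$ is locally constant and $\Phi^q(X_\eta/\eta,E)$ is a formal Lie group for every generic point $\eta$ of $S$ of positive characteristic.
\end{corollary}

\begin{proof}
By Grauert's theorem \cite[\S5]{Mu2}, the dimension is locally constant if and only if $R^qf_*TE$ is locally free and commutes with base change. The associated points of $S$ are its generic points, and their local rings are fields. Now apply parts (3) and (4) of Theorem \ref{thm-main}.
\end{proof}

\begin{remark}
Let $E=\Gm$. Over a $\Z_{(p)}$-algebra, the projection from the big Witt vectors $\W_n\OO_X$ to the $p$-typical Witt vectors $W_r\OO_X$, where $p^{r-1}\leq n<p^r$, has an additive section. At a point of residue characteristic $p$, condition $(\mathrm{W}_q)$ therefore says that $R^qf_*W_r\OO_X\to R^qf_*\OO_X$ is surjective on the stalk for all $r$. Over a field this is the condition of \cite{Mu1} and \cite{Gr}.
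\end{remark}

\section{The obstruction ideal}

\subsection{}\label{subsec-finite}
In this subsection and the next, $S=\Spec(R)$ is noetherian and $R^if_*TE$ is coherent for all $i\geq q$. Then $R\Gamma(X,TE)$ is represented by a bounded above complex $P^\bullet$ of free modules which have finite rank in degrees $\geq q$. By the projection formula,
$$
t^i(M)=H^i(P^\bullet\otimes M)=\ker\bigl(\coker(P^{i-1}\to P^i)\otimes M\to P^{i+1}\otimes M\bigr).
$$
Hence $t^i$ commutes with arbitrary products for $i\geq q$.

\begin{proposition}\label{prop-noetherian}
If $\Phi^q$ is pro-representable, then $\Phi^q\cong\Spf(R[[x_1,\dots,x_d]]/I)$ for some $d$ and some ideal $I\subset(x_1,\dots,x_d)$.
\end{proposition}

\begin{proof}
The functor $\Psi^q$ is left exact. Let $(L_\alpha)$ be a family of algebras with $L_\alpha^{n+1}=0$. Compare the exact sequence
$$
0\to t^q\Bigl(\prod L_\alpha^n\Bigr)\to\Psi^q\Bigl(\prod L_\alpha\Bigr)\to\Psi^q\Bigl(\prod L_\alpha/L_\alpha^n\Bigr)\to t^{q+1}\Bigl(\prod L_\alpha^n\Bigr)
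$$
with the product of the corresponding sequences for the $L_\alpha$. Induction on $n$ and the five lemma show that $\Psi^q(\prod L_\alpha)=\prod\Psi^q(L_\alpha)$.

By Lemma \ref{lem-equalizer}, $\Psi^q$ thus preserves all limits in the category of algebras with $N^{n+1}=0$. The finitely generated algebras form a solution set. By the representability theorem \cite[V.6]{ML}, $\Psi^q$ is represented on this category by an algebra $A_n$. The universal element comes from a finitely generated subalgebra, which must be all of $A_n$. Moreover, $A_n=A_{n+1}/A_{n+1}^{n+1}$.

Compatible lifts of generators of $A_1$ give surjections $R[[x_1,\dots,x_d]]\to R\oplus A_n$. Their kernels satisfy $I_n=I_{n+1}+(x)^{n+1}$. By completeness, $I=\bigcap I_n$ satisfies $I+(x)^{n+1}=I_n$. We conclude by Lemma \ref{lem-compare}(1).
\end{proof}

\subsection{}
Under the same assumptions, the conditions $(\mathrm{W})$ cut out a closed subscheme of $S$.

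\begin{thm}\label{thm-locus}
In the situation of \ref{subsec-finite}, suppose that $R^qf_*TE$ is locally free and commutes with base change. There is a unique ideal $J\subset R$ such that, for every $R$-algebra $R'$, the sheaf $\Phi^q(X_{R'}/R',E)$ is a formal Lie group if and only if $JR'=0$. This ideal is killed by a positive integer.
\end{thm}

We call $J$ the \emph{obstruction ideal} of $\Phi^q$.

\begin{proof}
For $j=q,q+1$ the functor $t^j$ is left exact and commutes with products. Let $\bar R$ be a quotient ring of $R$, and let $o\in t^j(\bar R)$. Define $c(o)$ as the intersection of all ideals $\mathfrak a\subset\bar R$ such that $o$ vanishes in $t^j(\bar R/\mathfrak a)$. Since $\bar R/c(o)\to\prod\bar R/\mathfrak a$ is injective, $o$ vanishes in $t^j(\bar R/c(o))$. By left exactness, for any $\bar R$-algebra $R'$,
\begin{equation}\label{eq-content}
\text{$o$ vanishes in $t^j(R')$}\iff c(o)R'=0 .
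\end{equation}
If $no=0$, then $o\in t^j(\bar R[n])$, and hence $c(o)\subset\bar R[n]$.

We construct ideals $0=J_1\subset J_2\subset\cdots$ with $nJ_n\subset J_{n-1}$ such that, for all $R'$,
\begin{equation}\label{eq-Jn}
\text{$\Psi^{q-1}$ and $\Psi^q$ are $n$-smooth over $R'$}\iff J_nR'=0 .
\end{equation}
For $n=1$ this holds because $t^{q-1}$ and $t^q$ are right exact. Given $J_{n-1}$, put $\bar R=R/J_{n-1}$. Let $J_n/J_{n-1}$ be the sum of the ideals $c(\delta_n^i\gamma)$ for $i\in\{q-1,q\}$ and $\gamma\in\Psi^i(N_{n-1}\otimes\bar R)$. Lemma \ref{lem-torsion} gives $nJ_n\subset J_{n-1}$.

If both functors are $n$-smooth over $R'$, then $R'$ is an $\bar R$-algebra by induction, and all $\delta^i_n\gamma$ vanish over $R'$. So $J_nR'=0$ by \eqref{eq-content}.

Conversely, let $J_nR'=0$. Since $\Psi^i$ is $(n-1)$-smooth over $\bar R$, each element of $t^i(\bar R)$ lifts to some $\gamma\in\Psi^i(N_{n-1}\otimes\bar R)$. By \eqref{eq-content}, the image of $\gamma$ over $R'$ lifts to $\Psi^i(N_n\otimes R')$. Thus the image of $\pi^i_n$ over $R'$ contains generators of $t^i(R')=t^i(\bar R)\otimes R'$. Being a submodule, it is all of $t^i(R')$. Proposition \ref{prop-curves} now proves \eqref{eq-Jn}.

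By the proof of Theorem \ref{thm-main}(3), $\Phi^q(X_{R'}/R',E)$ is a formal Lie group exactly when $\Psi^{q-1}$ and $\Psi^q$ are smooth over $R'$. So $J=\bigcup J_n$ has the required property, which determines it. Finally, $J=J_n$ for some $n$, and $n!\,J_n=0$.
\end{proof}

\subsection{}
There is no further restriction on the obstruction ideal, even for $E=\Gm$.

\begin{thm}\label{thm-every-ideal}
Let $R$ be a noetherian ring, let $J\subset R$ be a $\Z$-torsion ideal, and let $q\geq1$. There is a flat projective local complete intersection morphism $X\to\Spec(R)$ such that $H^i(X,\OO_X)$ is free for all $i$ and the obstruction ideal of $\Phi^q(X/R,\Gm)$ is $J$.
\end{thm}

\begin{proof}
By \eqref{eq-Jn}, the obstruction ideal of a finite disjoint union is the sum of the obstruction ideals. So we may assume that $J=(a)$, where $na=0$ and $n\geq2$.

\emph{Step 1: construction.} Let $P=\PP^q_R\times\PP^1_R$, with coordinates $z_0,\dots,z_q$ and $y_0,y_1$. Put $V_j=\{y_j\neq0\}$, $V=V_0\cap V_1$, and
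$$
L=\OO(-q-1,0),\qquad M=\OO((n-2)(q+1),-2).
$$
The cohomology of the line bundles $L^i$ and $ML^i$ is free. For $i\geq1$, that of $L^i$ lies in degree $q$. For $0\leq i\leq n-2$, that of $ML^i$ lies in degree $1$. Finally, $ML^{n-1}=\OO(-q-1,-2)$ has cohomology $R$ in degree $q+1$, generated by the \v{C}ech class of $1/(z_0\cdots z_qy_0y_1)$.

Let $\bar\cA=\bigoplus_{i=0}^{n-1}L^i$ be the truncated symmetric algebra of $L$, let $\cI=M\otimes\bar\cA$, and let $\cA_0=\bar\cA\oplus\cI$ with $\cI^2=0$. Locally, $\cA_0\cong\OO_P[\ell,m]/(\ell^n,m^2)$. The section
$$
c=\frac{(z_0\cdots z_q)^{n-1}}{y_0y_1}\in\Gamma(V,ML^{-1})
$$
defines an algebra automorphism $\sigma$ of $\cA_0|_V$, which fixes $M$ and sends a local section $\ell$ of $L$ to $\ell+a\,c\ell$. It is well defined because $(\ell+a\,c\ell)^n=\ell^n+na\,(c\ell)\ell^{n-1}=0$. Glue $\cA_0|_{V_0}$ and $\cA_0|_{V_1}$ along $\sigma$. This gives an algebra $\cA$ and an exact sequence
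\begin{equation}\label{eq-ext}
0\to\cI\to\cA\to\bar\cA\to0 .
\end{equation}
The scheme $X=\Spec_P(\cA)$ is finite and flat over $P$, and it is a local complete intersection over $R$.

\emph{Step 2: coherent cohomology.} Suppose that an extension of abelian sheaves on $P$ is split over $V_0$ and over $V_1$. Up to sign, its boundary map is obtained by restricting to $V$, applying the difference of the two splittings, and then applying the Mayer--Vietoris boundary map.

For \eqref{eq-ext} the difference is $\sigma-1$. It kills $\OO_P$, and it sends $L^i$ to $ML^{i-1}$ for $1\leq i\leq n-1$. As $q+1\neq1$, all boundary maps of \eqref{eq-ext} vanish. Hence every $H^i(X,\OO_X)$ is free, and its formation commutes with base change.

The construction also commutes with base change. It remains to show, over any ring $R$, that $\Phi^q(X/R,\Gm)$ is a formal Lie group if and only if $a=0$. If $a=0$, then $X$ is defined over $\Z$, and Corollary \ref{cor-flat} applies.

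\emph{Step 3: the obstruction.} Let $\bar\Psi^q$ be the functor attached to $\Spec_P(\bar\cA)$. For nilpotent $N$, the exact sequence
$$
0\to\cI\otimes N\to1+\cA\otimes N\to1+\bar\cA\otimes N\to0
$$
gives a natural exact sequence
$$
\Psi^q(N)\to\bar\Psi^q(N)\xrightarrow{\ \partial\ }H^{q+1}(P,\cI\otimes N)=N .
$$
By Step 2, $\partial=0$ for $N=Rx^n$.

Let $e=1/(z_0\cdots z_q)$, a section of $L$ over $\{z_0\cdots z_q\neq0\}$. Then $1-ex$ is a \v{C}ech $q$-cocycle for the covering by the $q+1$ sets $\{z_j\neq0\}$. Let $\xi\in\bar\Psi^q(N_n)$ be its class. We compute
$$
\frac{\sigma(1-ex)}{1-ex}-1=-a\sum_{i=1}^n ce^i\,x^i,\qquad ce^i\in ML^{i-1}.
$$
Only the term $i=n$ contributes to $H^{q+1}$, and $ce^n=1/(z_0\cdots z_qy_0y_1)$. Therefore $\partial\xi=\pm ax^n$.

In particular, the image of $\xi$ in $\bar\Psi^q(N_{n-1})$ lifts to $\Psi^q(N_{n-1})$. If $\Psi^q$ is smooth, it lifts further to $\Psi^q(N_n)$. Let $\xi'\in\bar\Psi^q(N_n)$ be the image of such a lift. Then $\partial\xi'=0$, and $\xi-\xi'$ comes from $\bar\Psi^q(Rx^n)$. Hence $\partial\xi=0$, that is, $a=0$.
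\end{proof}

\section{A smooth projective example}

\subsection{}
Let $k=\overline{\F}_3$, and let $O$ be the ring of integers of a sufficiently large finite extension of $W(k)[1/3]$. We choose two elliptic curves over $O$:
\begin{itemize}
\item a curve $F$ with an automorphism $\rho$ of order $3$;
\item a curve $C$ with ordinary reduction, together with a point $\tau\in C(O)$ of order $6$ whose reduction has order $6$.
\end{itemize}
The reduction $F_0$ of $F$ is the supersingular curve $y^2=x^3-x$. Its automorphisms of order $3$ are $x\mapsto x\pm1$, and they are conjugate under $(x,y)\mapsto(-x,\sqrt{-1}\,y)$.

Our base ring is the $O$-algebra
$$
R=O\times_kk[[z]]=O[[z]]/(\varpi z),
$$
where $\varpi$ is a uniformizer of $O$. It is reduced, noetherian and local.

\begin{lemma}\label{lem-surface}
There is a projective abelian scheme $A$ over $R$ with an automorphism $g$ of order $3$ such that $(A,g)\otimes_RO\cong(F\times F,\rho\times\rho)$ and $A\otimes_Rk((z))$ is ordinary.
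\end{lemma}

\begin{proof}
Let $G$ be the elliptic curve $y^2=x^3+zx^2-x$ over $k[[z]]$. Its special fibre is $F_0$, and its generic fibre is ordinary. Let $\varphi:G\to G'$ be the relative Frobenius and $\hat\varphi$ its dual. The endomorphism
$$
g=\begin{pmatrix}1&-\hat\varphi\\ \varphi&-2\end{pmatrix}
$$
of $A_2=G\times G'$ satisfies $g^2+g+1=0$.

The isogeny $\theta=1-\rho$ of $F_0$ is purely inseparable of degree $3$. We may therefore identify the special fibre of $G'$ with $F_0$ in such a way that $\varphi$ becomes $\theta$. On the special fibre $A_0=F_0^2$, the automorphism $g$ is then a matrix over $\Z[\rho]$, of trace $-1$ and congruent to $1$ modulo $\theta$. Hence $(g-\rho^2)/(\rho-\rho^2)$ is an idempotent of rank one in $M_2(\Z[\rho])$. Since $\Z[\rho]$ is a principal ideal domain, $g$ is conjugate to $\rho\times\rho^2$. As $\rho^2$ is conjugate to $\rho$ in $\mathrm{Aut}(F_0)$, we can identify $(A_0,g)$ with the special fibre of $(A_1,g):=(F\times F,\rho\times\rho)$.

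Choose an ample line bundle $L_2$ on $A_2$ with $g$-invariant class. The $g$-invariant part of $H^2(A_0,\Q_2)$ has dimension $4$. It is spanned by the specializations of four $g$-stable divisors on $A_1$, namely the two axes and the graphs of $1$ and $\rho$; indeed, their intersection matrix has determinant $-3$. Moreover, $\Pic^0(A_1)\to\Pic^0(A_0)$ is surjective. After replacing $L_2$ by a power, we thus have very ample line bundles $L_1$ on $A_1$ and $L_2$ on $A_2$ with the same restriction $L_0$ to $A_0$.

Since $H^1(A_0,L_0)=0$, a basis of $H^0(A_0,L_0)$ lifts to both sides. We obtain embeddings of $A_1$ and $A_2$ into projective space which agree on $A_0$. Let $A$ be their union in projective space over $R$. Its structure sheaf is $\OO_{A_1}\times_{\OO_{A_0}}\OO_{A_2}$. Flat modules over $O$ and $k[[z]]$ with identified reductions glue to a flat $R$-module, and this gluing is an equivalence of categories \cite[Th\'eor\`eme~2.2]{Fe}. So $A$ is flat, hence smooth, over $R$, and the group laws and the automorphisms glue.
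\end{proof}

\subsection{}
Let $Y=A\times_RF_R\times_RC_R$, and write $g$ also for the automorphism $g\times\rho\times1$ of $Y$. The automorphism
$$
\gamma(y,c)=(-g(y),\,c+\tau)
$$
of $Y\times_RC_R$ generates a freely acting group $\Gamma$ of order $6$. The quotient
$$
f:X=(Y\times_RC_R)/\Gamma\to\Spec(R)
$$
is smooth and projective of relative dimension $5$.

\begin{thm}\label{thm-smooth}
The sheaves $R^4f_*\OO_X$ and $R^5f_*\OO_X$ are free of rank one and commute with base change. However, $\Phi^4(X/R,\Gm)$ is not formally smooth, and $\Phi^5(X/R,\Gm)$ is not pro-representable.
\end{thm}

\begin{proof}
\emph{Step 1.} Consider any geometric fibre, and keep the notation $X$, $Y$, $C$. The group $\Gamma$ acts trivially on $H^0(Y,\Omega_Y^4)$. For $-1$ this is clear. For $g$ it holds in characteristic $3$ because $g^3=1$, and in characteristic $0$ because $g$ acts by $\rho$ on exactly three elliptic factors. Hence $X$ has trivial canonical bundle.

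Let $h:X\to C/\langle\tau\rangle$ be the projection. The space of global sections of $R^1h_*\OO_X$ is $H^1(Y,\OO_Y)^\Gamma$, which is zero because $\gamma^3$ acts on $Y$ by $-1$. So $H^1(X,\OO_X)$ has dimension $1$. By Serre duality, $H^4(X,\OO_X)$ and $H^5(X,\OO_X)$ have dimension $1$. Since $R$ is reduced, Grauert's theorem gives the first assertion.

For the rest of the proof we work over an algebraic closure $K$ of $k((z))$, and we indicate the variety by a subscript on $\Psi$. By Theorem \ref{thm-main} and Step 1 of its proof, it suffices to show that $\Psi_X^4$ is not smooth over $K$.

\emph{Step 2.} We show that $g$ acts non-trivially on $\Psi^4_Y(N_3)=H^4(Y,\W_3\OO_Y)$. Write $Y=B\times F_0$, where $B=A\times C$ is an ordinary abelian threefold. The sheaf $\W_3\OO_Y$ is killed by $9$. It is filtered by coherent sheaves, so its Zariski and \'etale cohomology agree. Thus $H^*(Y,\W_3\OO_Y)$ is a module over $H^*_{\text{\'et}}(B,\Z/9)$, and the maps $\iota_*$ and $\pi_3$ are linear.

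Let $b\in H^3_{\text{\'et}}(B,\Z/9)$ be the reduction of the product of a basis of $H^1_{\text{\'et}}(B,\Z_3)$. The determinant of $g$ on this module is a cube root of unity in $\Z_3$, so $g^*b=b$. Since $B$ is ordinary, products of classes in $H^1_{\text{\'et}}(B,\Z/9)$ span $H^*(B,\OO_B)$, and $b$ maps to a generator of $H^3(B,\OO_B)$.

The functor $\Psi^1_{F_0}$ is the formal group of $\Pic^0(F_0)$. On $\Pic^0(F_0)$, the endomorphism $\rho^*-1$ is a purely inseparable isogeny of degree $3$, so its power series has order exactly $3$. Choose $e\in\Psi^1_{F_0}(N_3)$ with $\pi_3^1(e)\neq0$. Then $\rho^*e-e=\iota_*(e')$ with $0\neq e'\in H^1(F_0,\OO_{F_0})$. Therefore
$$
g^*(b\cdot e)-b\cdot e=\iota_*(b\cdot e'),\qquad 0\neq b\cdot e'\in H^4(Y,\OO_Y).
$$
The space $H^3(Y,\OO_Y)$ is spanned by $b\cdot1$ and the classes $b'\cdot\pi_3^1(e)$ with $b'\in H^2_{\text{\'et}}(B,\Z/9)$. All of them lie in the image of $\pi^3_3$. By Proposition \ref{prop-curves} we have $\delta^3_3=0$, so $\iota_*$ is injective on $H^4(Y,\OO_Y)$. This shows that $g^*(b\cdot e)\neq b\cdot e$.

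\emph{Step 3.} Let $r:\Psi^4_X\to\Psi^4_Y$ be the restriction along $Y\times\{0\}\to X$. We show that its image is $g$-invariant.

Pull-back along the projection $Y\times C\to Y$ is $\Gamma$-equivariant. It is split injective, compatibly with the long exact sequences. Hence $Q=\coker(\Psi^4_Y\to\Psi^4_{Y\times C})$ is a half exact functor with an action of $\Gamma$. For a vector space $M$ we have
$$
Q(M)=H^3(Y,\OO_Y)\otimes H^1(C,\OO_C)\otimes M,
$$
on which the involution $\gamma^3$ acts by $-1$. As $2$ is invertible on all groups $Q(N)$, the functor $N\mapsto Q(N)^{\gamma^3}$ is half exact. It vanishes on vector spaces, and so it vanishes identically. Consequently, the pull-back to $Y\times C$ of a class $\xi\in\Psi^4_X(N)$ comes from a unique class on $Y$. This class is $\Gamma$-invariant and equals $r(\xi)$.

\emph{Step 4.} The group $\Gamma$ acts trivially on $H^4(Y,\OO_Y)$, so $R^4h_*\OO_X$ is a trivial line bundle. Since the target of $h$ is a curve, the Leray spectral sequence shows that $r:H^4(X,\OO_X)\to H^4(Y,\OO_Y)$ is surjective.

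Suppose that $\Psi^4_X$ is smooth. We claim that $r$ is then surjective on every $N_n$. Let $\eta\in\Psi^4_Y(N_n)$. By induction, its image in $\Psi^4_Y(N_{n-1})$ comes from a class in $\Psi^4_X(N_{n-1})$, which lifts to some $\xi\in\Psi^4_X(N_n)$. By \eqref{eq-curves}, the difference $\eta-r(\xi)$ lies in $\iota_*H^4(Y,\OO_Y)$, hence in the image of $r$. This proves the claim. For $n=3$ it contradicts Steps 2 and 3.
\end{proof}

\end{document}
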